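\documentclass[twocolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{condition}{Condition}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\begin{document}
\title{Pointwise evaluation of leaked information\\ in universal random privacy amplification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Hayashi's bound on Eve's information after universal$_2$ hashing, for every R\'enyi order $1+s$ with $s\in(0,1]$.
The proof takes the expectation of one scalar inequality, whose derivation is a single line.
It is compared with the shortest existing proof, and the conditional Jensen inequality used there is shown to be unnecessary.
The same line treats random coding for a wire-tap channel.
It also gives the best constant when only the average collision probability is known.
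\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{nformation-theoretic}
secrecy over noisy channels goes back to Wyner \cite{Wyner} and Csisz\'ar \& K\"orner \cite{CK}.
A basic tool of this subject is privacy amplification.
Here, Alice and Bob hold a random variable that is partly known to Eve, and they shorten it by a random hash function so that Eve knows almost nothing about the result.
For universal$_2$ hash functions \cite{CW}, Bennett et al.\ \cite{BBCM} bounded Eve's information in terms of the R\'enyi entropy of order 2.
Hayashi \cite[Theorem 1]{H11} extended their bound to all orders $1+s$ with $0<s\le1$.
His extension shows that Eve's information decays exponentially at every key rate below the conditional entropy.

The original proof of this extension uses Jensen's inequality three times.
A shorter argument appears in \cite[Appendix IV]{H11} for the wire-tap channel, and in Hayashi \cite{H15} for hashing against a quantum attacker.
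It has two stages.
First, the source is fixed, and Jensen's inequality moves the average over the hash function inside a logarithm.
Second, the resulting function $\log(1+u)$ is bounded by $u^s/s$.
Cheng et al.\ \cite{CGHHL} carried out the second stage by comparing an integrand with $t^{s-1}$, and Gour \cite{Gour} determined the best constant for that stage.
The classical case of this two-stage argument is the simplest earlier proof that we know.

The main purpose of this paper is to remove the first stage.
We use the inequality
\begin{align}
1+\log(u+v)\le \frac{u^s}{s}+v, \label{key}
\end{align}
which holds for $u>0$, $v\ge0$, and $0<s\le1$.
In our application, $u$ is the normalized probability of Alice's value, and $v$ is that of the other values with the same hash.
The right hand side is linear in $v$, and universality says that $v$ has mean at most 1.
Hence, the expectation of (\ref{key}) is already Hayashi's theorem.
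The splitting into $u$ and $v$ is due to \cite{H11}, and the comparison with $t^{s-1}$ in our derivation of (\ref{key}) appears in \cite{CGHHL}.
Using $1+\log w\le w$ instead of Jensen's inequality is a textbook device \cite{Gal}.
Our contribution is the direct passage from (\ref{key}) to the theorem.

In Section \ref{s2}, we state the main theorem and a version for a fixed function.
In Section \ref{s3}, we apply (\ref{key}) to the wire-tap channel.
In Section \ref{s4}, our proof is compared with the existing ones.
Appendix \ref{a1} contains the whole proof of the main theorem, and relies on no other result.
Appendix \ref{a2} treats the version for a fixed function.

\section{Secret key generation without communication}\label{s2}
\subsection{Evaluation for a universal$_2$ ensemble}
Let $A\in\cA$ be the variable held by Alice and Bob, and let $E$ be Eve's variable.
Both are discrete, and we write $P(a|z)$ for the probability of $A=a$ given $E=z$.
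All logarithms are natural.
As in \cite{H11}, we put
\begin{align*}
\tilde H_{1+s}(A|E):=-\log\sum_{a,z}P^E(z)P(a|z)^{1+s},
\end{align*}
so that $H_{1+s}(A|E):=\tilde H_{1+s}(A|E)/s$ is the conditional R\'enyi entropy of order $1+s$.

The key is $f_{\bX}(A)$, where the function $f_{\bX}:\cA\to\{1,\ldots,M\}$ is selected by a random variable $\bX$ independent of $(A,E)$.
The universal$_2$ property \cite{CW} is the following.

\begin{condition}\label{C1}
$\Pr\{f_{\bX}(a)=f_{\bX}(a')\}\le 1/M$ for all distinct $a,a'\in\cA$.
\end{condition}

The main theorem is proved in Appendix \ref{a1}.

\begin{thm}[Hayashi \cite{H11}]\label{thm1}
Under Condition \ref{C1}, the inequality
\begin{align}
\rE_{\bX}H(f_{\bX}(A)|E)\ge\log M-\frac{M^se^{-\tilde H_{1+s}(A|E)}}{s}
\label{main}
\end{align}
holds for every $s\in(0,1]$.
\end{thm}

Because $H(f_{\bX}(A))\le\log M$, the last fraction also bounds Eve's average information $\rE_{\bX}I(f_{\bX}(A):E)$.
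For $n$ independent copies of $(A,E)$, the quantity $\tilde H_{1+s}$ is multiplied by $n$.
Thus, at the key rate $R$, we recover Hayashi's exponent $\max_{0\le s\le1}(\tilde H_{1+s}(A|E)-sR)$.

\subsection{Evaluation for a fixed function}
Next, we consider a single function $f:\cA\to\{1,\ldots,M\}$ and its average collision probability
\begin{align*}
c(f):=\sum_zP^E(z)\sum_{\substack{(a,a'):\,a\ne a'\\ f(a)=f(a')}}P(a|z)P(a'|z).
\end{align*}
Condition \ref{C1} implies $\rE_{\bX}c(f_{\bX})\le1/M$, and our proof needs nothing else about the ensemble.
The next theorem, proved in Appendix \ref{a2}, shows that the method gives the best constant obtainable from this information.

\begin{thm}\label{thm2}
Every function $f$ and every $s\in(0,1]$ satisfy
\begin{align}
&\log M-H(f(A)|E)\nonumber\\
&\quad\le\frac{e^{s-1}}{s}M^se^{-\tilde H_{1+s}(A|E)}+Mc(f)-1.
\label{fixed}
\end{align}
In particular, when $c(f)\le1/M$, the first term alone is an upper bound.
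In this last statement, $e^{s-1}/s$ cannot be replaced by a smaller number depending only on $s$.
\end{thm}

\section{The wire-tap channel}\label{s3}
Next, we derive the random coding bound of \cite[Section III]{H11} in the same way.
Let $x\mapsto W_x$ be Eve's channel, with finite alphabets, and let $p$ be an input distribution.
We put $W_p:=\sum_xp(x)W_x$ and
\begin{align*}
\psi(s|W,p):=\log\sum_{x,z}p(x)W_x(z)^{1+s}W_p(z)^{-s}.
\end{align*}
The codewords $\bY=(Y_1,\ldots,Y_{LM})$ are drawn independently from $p$.
Fix any $L$-to-one map $f$ from $\{1,\ldots,LM\}$ onto $\{1,\ldots,M\}$.
Alice sends $Y_A$, where the index $A$ is uniform and independent of $\bY$.
Her message is $f(A)$, and Eve's output is $E$.
We write $I_E(\bY)$ for $I(f(A):E)$ under the given codewords.

Now, define
\begin{align*}
u:=\frac{W_{Y_A}(E)}{LW_p(E)},\qquad
v:=\sum_{\substack{k\ne A\\ f(k)=f(A)}}\frac{W_{Y_k}(E)}{LW_p(E)}.
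\end{align*}
Given $\bY$, the mean of $\log(u+v)$ is $I_E(\bY)+D(P^{E|\bY}\|W_p)$, which is at least $I_E(\bY)$.
Given $(A,Y_A,E)$, each of the $L-1$ terms of $v$ has mean $1/L$, so that $\rE v\le1$.
Also, $\rE u^s=L^{-s}e^{\psi(s|W,p)}$.
Therefore, the expectation of (\ref{key}) yields
\begin{align*}
\rE_{\bY}I_E(\bY)\le\frac{e^{\psi(s|W,p)}}{sL^s},\qquad 0<s\le1.
\end{align*}

\section{Comparison with existing proofs}\label{s4}
The original proof \cite[Appendix I]{H11} passes through the R\'enyi entropy of the key.
It applies Jensen's inequality to $x^s$ over the hash function, to $\log x$ over the source, and to $\log x$ over the hash function.
In addition, it uses $(x+y)^s\le x^s+y^s$ and $\log(1+x)\le x$.

To describe the shorter proof \cite[Appendix A]{H15}, \cite[Section 3.2]{CGHHL}, we discard everything that is needed only for operators.
With $u$ and $v$ as in (\ref{uv}) below, it reads
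\begin{align}
\rE\log(u+v)&\le\rE\log\bigl(u+\rE[v|A,E]\bigr)\label{o1}\\
&\le\rE\log(u+1)\label{o2}\\
&\le\rE u^s/s.\label{o3}
\end{align}
Here, (\ref{o1}) is the conditional Jensen inequality, (\ref{o2}) uses monotonicity and the bound $\rE[v|A,E]\le1$, and (\ref{o3}) needs a separate scalar estimate, obtained by integrating $1/(1+t)\le t^{s-1}$.

Our proof keeps only the scalar estimate, with $\min\{1,1/t\}$ as the integrand in place of $1/(1+t)$.
This integrand is bounded by $t^{s-1}$ and by 1, and its integral dominates $1+\log w$.
Hence, it handles $u$ and $v$ together, and no expectation has to be moved through a nonlinear function.

This change is not a rewriting of (\ref{o1}) by a tangent line.
Such a rewriting gives
\begin{align*}
\log(u+v)\le\log(1+u)+\frac{v-1}{1+u},
\end{align*}
in which the coefficient of $v$ depends on $u$.
It still needs both the conditional mean of $v$ and the estimate (\ref{o3}).
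Indeed, Appendix \ref{a2} gives an example with $\rE v\le1$ in which the intermediate bound $\rE\log(u+v)\le\rE\log(1+u)$ is false, while our proof applies unchanged.

On the other hand, the longer route has its own merit.
Under Condition \ref{C1}, it gives Gour's constant $\sup_{u>0}u^{-s}\log(1+u)$ \cite{Gour}, which is at most $e^{s-1}/s$.
Thus, we do not claim a better numerical bound for universal$_2$ ensembles.

\section{Discussion}
We have obtained Hayashi's theorem, with its original hypothesis, constant, and range of $s$, as the expectation of the inequality (\ref{key}).
The same inequality covers random coding for the wire-tap channel, which has a separate proof in \cite{H11}.
Our argument treats classical side information only, and does not replace the operator arguments of \cite{H15,CGHHL,Gour}.

\appendices

\section{Proof of Theorem \ref{thm1}}\label{a1}
The integral $\int_0^w\min\{1,1/t\}\,dt$ equals $1+\log w$ when $w\ge1$, and equals $w\ge1+\log w$ when $0<w\le1$.
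Its integrand is at most $t^{s-1}$, because $t^{s-1}$ lies between $t^0$ and $t^{-1}$.
Hence, for $u>0$ and $v\ge0$,
\begin{align}
1+\log(u+v)&\le\int_0^{u+v}\min\{1,1/t\}\,dt\nonumber\\
&\le\int_0^ut^{s-1}dt+\int_u^{u+v}dt=\frac{u^s}{s}+v.
\label{line}
\end{align}
We apply this inequality to the random variables
\begin{align}
u:=MP(A|E),\quad
v:=M\!\!\sum_{\substack{a\ne A\\ f_{\bX}(a)=f_{\bX}(A)}}\!\!P(a|E).
\label{uv}
\end{align}
Given $E$ and $\bX$, the observed key has probability $(u+v)/M$.
Thus, for the expectation $\rE$ over $(A,E,\bX)$, the definitions of the two entropies read
\begin{align*}
\rE\log(u+v)&=\log M-\rE_{\bX}H(f_{\bX}(A)|E),\\
\rE u^s&=M^se^{-\tilde H_{1+s}(A|E)}.
\end{align*}
By Condition \ref{C1}, each $a\ne A$ enters the sum in (\ref{uv}) with probability at most $1/M$, so that $\rE v\le1$.
Therefore, the expectation of (\ref{line}) gives (\ref{main}).
\hfill$\blacksquare$

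\section{Proof of Theorem \ref{thm2}}\label{a2}
In (\ref{line}), we evaluate the integral over $[0,u]$ exactly.
For $u\ge1$, it equals
\begin{align*}
1+\log u=\frac{1+\log(e^{s-1}u^s)}{s}\le\frac{e^{s-1}}{s}u^s.
\end{align*}
For $u\le1$, it equals $u$, and the same bound holds because $u\le u^s$ and $s\le e^{s-1}$.
Hence,
\begin{align*}
1+\log(u+v)\le\frac{e^{s-1}}{s}u^s+v.
\end{align*}
For a fixed function $f$, the variables (\ref{uv}) satisfy $\rE v=Mc(f)$.
Taking the expectation, we obtain (\ref{fixed}).

Next, we show that the constant is optimal.
Fix $r\ge1$ and integers $M\ge2$ and $N\ge1$, and put $K:=\lceil M/r\rceil$.
Let $\cA$ be the disjoint union of sets $\cA_0$ and $\cA_1$ with $K$ and $N(M-1)$ elements, respectively.
Let $E$ be 0 with probability $1/M$ and be 1 otherwise.
Given $E=z$, let $A$ be uniform on $\cA_z$.
We choose $f$ to be injective on $\cA_0$, and to be $N$-to-one from $\cA_1$ onto $M-1$ values.
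Then,
\begin{align*}
c(f)&=\frac{M-1}{M}\cdot\frac{N-1}{N(M-1)}\le\frac1M,\\
M\,\rE\log(u+v)&=\log\frac MK+(M-1)\log\frac{M}{M-1}.
\end{align*}
Further, $u=M/K$ when $E=0$, and $u=M/(N(M-1))$ when $E=1$.
Letting first $N\to\infty$ and then $M\to\infty$, we obtain
\begin{align*}
M\,\rE\log(u+v)&\to1+\log r,\\
M\,\rE u^s&\to r^s,\\
M\,\rE\log(1+u)&\to\log(1+r).
\end{align*}
For $r=e^{1/s-1}$, the ratio of the first limit to the second is $e^{s-1}/s$, which proves the optimality.
\hfill$\blacksquare$

For $r=1$, the first limit is 1 and the third is $\log2<1$.
This gives the example mentioned in Section \ref{s4}.

\end{document}
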